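\documentclass[pra,aps,onecolumn,notitlepage,longbibliography]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Optimal scaling of sequential Mermin violations with any number of observer chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a sequential Bell test, a party is replaced by a chain of observers who measure one system in turn. Shen and Li showed that the $n$-partite Mermin inequality can be violated along one or two chains of any length, and asked about more chains and about W states. We consider $m\le n$ chains of $K$ observers with unbiased inputs, and we require a violation from each of the $K^m$ groups of observers. Optimizing over all states and instruments, we prove that the best common Mermin value is exactly $2^{(n-m-1)/2}g_K^m$ for $m\le n-2$, and is within a factor $\sqrt2$ of $g_K^{n-1}$ otherwise. Here $g_K$ is a constant with $g_K-1=\Theta(2^{-K})$. Thus, for every $K$, all $n$ parties can be recycled while every group attains a violation exponential in $n$. The longest chains that sustain a fixed violation have $\log_2n+O(1)$ observers. One qubit and one classical trit per chain achieve this scaling. With qubits and L\"uders measurements alone, we obtain unbounded sharing from the $n$-qubit GHZ and W states for up to $n-1$ chains.
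\end{abstract}
\maketitle

\section{INTRODUCTION}

Measurements on entangled systems can produce correlations that have no local model \cite{Bell}. With many parties the effect can be large: the Greenberger-Horne-Zeilinger (GHZ) state violates the Mermin inequality by a factor exponential in the number of parties \cite{Mermin}. One may ask how much of this violation survives when the measured systems are handed to further observers.

Silva \emph{et al.} \cite{Silva} introduced this question for the Clauser-Horne-Shimony-Holt (CHSH) inequality. Brown and Colbeck \cite{BC} proved that arbitrarily many Bobs with unbiased inputs can violate it with one Alice, and Xi \emph{et al.} \cite{Xi} obtained a tripartite analogue for the Mermin inequality. Shen and Li \cite{SL} then treated the three-qubit W state with one chain of observers, and the $n$-qubit GHZ state with one chain or, for $n\ge4$, two chains. The margins in their proofs vanish as the chains grow. They left two problems open: the $n$-qubit W state, and an arbitrary number of chains.

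Less is known when every party is recycled. With two observers per chain, Ren \emph{et al.} \cite{Ren} found Mermin violations for all eight groups of a three-qubit system. Qiao \emph{et al.} \cite{Qiao} extended this to $n$ qubits and derived a product formula within a family of L\"uders measurements; see also Ref.~\cite{Sun}. For two qubits, Cheng \emph{et al.} \cite{Cheng} conjectured that two-sided CHSH sharing is impossible. Their setting has since been bypassed with larger systems \cite{Cabello}, other instruments \cite{Cai}, or a three-level memory in each chain \cite{SDR}. In the last work, Steffinlongo, D'Alessandro and Renner obtain small violations for all pairs from two chains of any length, and they ask for multipartite extensions. Limits valid for general instruments have been studied for one chain \cite{Bowles,Pred}. We know of none for several chains.

In this work we find the optimal scaling for any number of chains. Each recycled party contributes the same gain $g_K$ to the optimal Mermin value, and
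\begin{equation}\label{eq:intro}
1+\frac{1}{10\,(2^K-1)}\le g_K\le 1+\frac{\sqrt2-1}{2^K-1}.
\end{equation}
Since $g_K>1$, adding a party increases the violation exponentially, even if that party must serve $K$ observers. The upper bounds hold for all finite-dimensional states and instruments. The lower bounds use the resources of Ref.~\cite{SDR}, a qubit and a three-level memory per chain. This is more than the bare qubits of Ref.~\cite{SL}, so we treat that model separately and solve the W-state problem in it.

Section~\ref{s2} defines the scenario, and Sec.~\ref{s3} proves Eq.~\eqref{eq:intro}. Section~\ref{s4} contains the multi-chain results and a consequence for the Svetlichny inequality. Section~\ref{s5} lists what remains open. The proofs are in the appendices.

\section{MERMIN POLYNOMIALS AND THE MULTI-CHAIN SCENARIO}\label{s2}

A party with two $\pm1$-valued measurements is described by a \emph{pair} $A=(A_0,A_1)$ of Hermitian operators with $-\I\le A_x\le\I$. The pair is \emph{jointly measurable} if there is a POVM $\{G_{st}\}_{s,t=\pm1}$ with $A_0=\sum sG_{st}$ and $A_1=\sum tG_{st}$. We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices.

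The Mermin polynomials start from $M_1=A_0$ and $M_1'=A_1$ for the first party. If $A$ is the pair of party $n$, then
\begin{equation}\label{eq:rec}
M_n=M_{n-1}\otimes\frac{A_0+A_1}{2}+M'_{n-1}\otimes\frac{A_0-A_1}{2},\qquad
M'_n=M_{n-1}\otimes\frac{A_1-A_0}{2}+M'_{n-1}\otimes\frac{A_0+A_1}{2}.
\end{equation}
Local correlations obey $\langle M_n\rangle\le1$ \cite{Mermin}. Put
\begin{equation}
z(A)=\frac{A_0+iA_1}{\sqrt2}.
\end{equation}
Equation~\eqref{eq:rec} says that $M_n+iM_n'=(M_{n-1}+iM'_{n-1})\otimes e^{-i\pi/4}z(A)$. Hence, if $z_j$ belongs to party $j$,
\begin{equation}\label{eq:prod}
\langle M_n\rangle=\sqrt2\,\mathrm{Re}\left[e^{-i(n-1)\pi/4}\langle z_1\otimes\cdots\otimes z_n\rangle\right].
\end{equation}

A \emph{chain} consists of $K$ observers. Observer $k$ receives a system and a uniformly random input $x_k\in\{0,1\}$, independent of everything else. The observer applies a quantum instrument that depends on $x_k$, outputs $\pm1$, and passes the resulting system to observer $k+1$. All finite dimensions are allowed, so memory and shared randomness are included. After averaging over the inputs and outputs of the predecessors, observer $k$ is described by an \emph{effective pair} $A^{(k)}$ on the system that enters the chain.

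Let $m$ of the $n$ parties be replaced by chains; we call these parties \emph{recycled}. A \emph{group} consists of one observer from each chain together with the other $n-m$ parties. Its Mermin value $\mathbf I_n^{(\mathbf k)}$, where $\mathbf k\in\{1,\dots,K\}^m$, is given by Eq.~\eqref{eq:prod} with the effective pairs. We study
\begin{equation}
V(n,m,K)=\sup\ \min_{\mathbf k}\ \mathbf I_n^{(\mathbf k)},\qquad n\ge2,
\end{equation}
where the supremum runs over all shared states, measurements and instruments. Reference~\cite{SL} tests only the groups $(k,k)$ in its double-chain scenario, so our lower bounds cover that test as well. The upper bounds need all groups: with $K$ separate GHZ states, every group $(k,\dots,k)$ could reach the quantum maximum.

Throughout the paper,
\begin{equation}
\eta=\frac1{2^K-1}.
\end{equation}

\section{THE GAIN OF A SINGLE CHAIN}\label{s3}

We define
\begin{equation}\label{eq:g}
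g_K=\sup\ \min_{1\le k\le K}\ \mathrm{Re}\,\langle w|z(A^{(k)})|u\rangle ,
\end{equation}
where the supremum runs over all chains and all unit vectors $|u\rangle,|w\rangle$. One has $g_1=\sqrt2$. A jointly measurable pair has $\|z\|\le1$ (Lemma~\ref{lem:norm} in Appendix~\ref{apA}). So $g_K>1$ requires every observer in the chain to measure an incompatible pair.

\subsection{A LIMIT ON EVERY CHAIN}

All our limits in terms of $K$ come from the following decomposition.

\begin{lemma}\label{lem:dec}
Let $y_k=2^{k-1}\eta$, so that $\sum_{k=1}^Ky_k=1$. For every chain there are a jointly measurable pair $J$ and a pair $R$ such that
\begin{equation}\label{eq:dec}
\sum_{k=1}^Ky_kA^{(k)}=(1-\eta)J+\eta R .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{apB}. It runs the chain with a fixed string of inputs and keeps the last answer to each of the two inputs. This is a sequential counterpart of the construction of local models from symmetric extensions \cite{TDS}.

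The lemma applies to any Bell inequality with two binary measurements per party. Correlations are local when all but one of the pairs are jointly measurable. So if all parties are recycled, the weighted average of the correlations of all groups is local except for a part of weight at most $\binom n2\eta^2$.

\subsection{A MEASUREMENT STRATEGY WITH ONE QUBIT AND ONE TRIT}\label{s3b}

Choose qubit operators $C_{k,\pm}\ge0$ for $1\le k\le K$, and Hermitian operators $T_k$ for $0\le k<K$, such that
\begin{equation}\label{eq:F}
F_k:=\I-\sum_{j=1}^k(C_{j,+}+C_{j,-})>0,\qquad -F_k\le T_k\le F_k .
\end{equation}
In particular $F_0=\I$. The qubit travels with a classical memory that takes the values $\emptyset,+1,-1$ and starts at $\emptyset$. To \emph{store} $(s,t)$ means to set the memory to $s$ and to reset the qubit to the eigenstate of $\sigma_3$ with eigenvalue $t$. Observer $k$ acts as follows.
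\begin{enumerate}
\item[(i)] \emph{Memory $\emptyset$, input $0$.} Measure with the three Kraus operators $F_k^{1/2}F_{k-1}^{-1/2}$ and $C_{k,t}^{1/2}F_{k-1}^{-1/2}$, $t=\pm1$. For the first result, output $+1$ and leave the memory empty. For the result $t$, called a click, output $-1$ and store $(-1,t)$.
\item[(ii)] \emph{Memory $\emptyset$, input $1$.} Perform the $\pm1$-valued measurement with observable $F_{k-1}^{-1/2}T_{k-1}F_{k-1}^{-1/2}$. Output the result $t$ and store $(+1,t)$.
\item[(iii)] \emph{Memory $s=\pm1$.} Output $s$ on input $0$, and the value of $\sigma_3$ on input $1$. The stored data do not change.
\end{enumerate}
Measuring on one input while mostly giving a fixed answer on the other is an idea from Refs.~\cite{ST,SKP}, and the three-level memory is from Ref.~\cite{SDR}. What is new here is the form of the weak measurement in step (i). We take
\begin{equation}\label{eq:choice}
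\Gamma_k=\frac{(2^k-1)\eta}{6},\qquad
C_{k,t}=\frac{\Gamma_k-\Gamma_{k-1}}{2}\left(3\I-2\sqrt2\,\sigma_1+t\sigma_3\right),\qquad
T_k=\sqrt{1-6\Gamma_k+\Gamma_k^2}\;\sigma_3,
\end{equation}
and, with $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$,
\begin{equation}\label{eq:uw}
|u\rangle=e^{-i\pi\sigma_3/8}|+\rangle,\qquad |w\rangle=e^{i\pi\sigma_3/8}|+\rangle .
\end{equation}
With these click operators an observer gains at first order in the strength, while later observers lose only at second order. It is then enough to double the strength at each step, which compensates for the halving of the probability that the memory is still empty.

\begin{theorem}\label{thm:g}
For every $K\ge1$,
\begin{equation}
1+\frac{\eta}{10}\le g_K\le1+(\sqrt2-1)\eta .
\end{equation}
For the strategy of Eqs.~\eqref{eq:choice} and \eqref{eq:uw}, each number $\langle w|z(A^{(k)})|u\rangle$ is real and exceeds $1+\eta/10$.
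\end{theorem}

The effective observables are calculated in Appendix~\ref{apC}, and the theorem is proved in Appendix~\ref{apD}. For $K=2$ the upper bound is $(2+\sqrt2)/3\approx1.138$. The measurements of sharpness $4/5$ in Refs.~\cite{Silva,Ren,Qiao} give $4\sqrt2/5\approx1.131$, so they are within one percent of the best possible gain.

\section{SHARING OF $n$-PARTITE NONLOCALITY WITH ANY NUMBER OF CHAINS}\label{s4}

\subsection{AT MOST $n-1$ CHAINS}

Let $r=n-m\ge1$ parties be unrecycled. The parties share the state
\begin{equation}\label{eq:state}
|\Psi\rangle=\frac{1}{\sqrt2}\left(|0\rangle^{\otimes r}|u\rangle^{\otimes m}+e^{-i(n-1)\pi/4}|1\rangle^{\otimes r}|w\rangle^{\otimes m}\right).
\end{equation}
For the vectors \eqref{eq:uw}, this is a GHZ-type state whose two branches overlap on the recycled qubits. The unrecycled parties measure $(\sigma_1,-\sigma_2)$, for which $z=\sqrt2|1\rangle\langle0|$. Equation~\eqref{eq:prod} gives
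\begin{equation}\label{eq:value}
\mathbf I_n^{(\mathbf k)}=2^{(r-1)/2}\,\mathrm{Re}\prod_{j=1}^m\langle w|z(A^{(k_j)})|u\rangle .
\end{equation}
By Theorem~\ref{thm:g}, every group therefore attains at least $2^{(r-1)/2}(1+\eta/10)^m$. The next theorem shows that a product of this form is optimal.

\begin{theorem}\label{thm:m}
Let $K\ge1$. If $m\le n-2$, then
\begin{equation}\label{eq:exact}
V(n,m,K)=2^{(n-m-1)/2}\,g_K^{\,m}.
\end{equation}
If $m=n-1$, then
\begin{equation}\label{eq:nm1}
g_K^{\,n-1}\le V(n,n-1,K)\le\min\left\{\sqrt2\,g_K^{\,n-1},\ \big[1+(\sqrt2-1)\eta\big]^{n-1}\right\}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{apE}. Equation~\eqref{eq:exact} says that recycling one more party multiplies the optimum by exactly $g_K/\sqrt2$. Equation~\eqref{eq:nm1} gives a margin $\Theta(2^{-K})$ for each fixed $n$.

The same proof applies to the Svetlichny inequality for genuine multipartite nonlocality \cite{Svet}. Normalized to have the bound $1$, it reads
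\begin{equation}\label{eq:svet}
2^{(3-n)/2}\,\mathrm{Re}\left[e^{i\pi/4}\langle z_1\otimes\cdots\otimes z_n\rangle\right]\le1 .
\end{equation}
Earlier studies with GHZ states and particular qubit measurements found at most two violating observers in a chain \cite{Saha,HC}.

\begin{corollary}\label{cor:svet}
For $m\le n-2$, the optimal common value of the left side of Eq.~\eqref{eq:svet} is $2^{(1-m)/2}g_K^m$. Hence, for $n\ge3$, one chain of any length can violate the Svetlichny inequality, with optimal factor $g_K$. For $n\ge4$, no strategy gives a violation to all four groups formed from two chains of two observers.
\end{corollary}

\subsection{$n$ CHAINS}

To recycle the last party, we use the state \eqref{eq:state} with $r=1$. The first observer of that party measures the POVM
\[
G_{st}=\frac14\left[\I+\frac{s\sigma_1-t\sigma_2}{\sqrt2}\right]
\]
and stores $(s,t)$. Every observer of this chain answers $s$ on input $0$ and $t$ on input $1$. Their effective pair is $(\sigma_1,-\sigma_2)/\sqrt2$, so the value \eqref{eq:value} is divided by $\sqrt2$. This loss occurs once, whereas the gain occurs $n-1$ times. All $K^n$ groups thus attain
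\begin{equation}\label{eq:all}
\mathbf I_n^{(\mathbf k)}\ge\frac1{\sqrt2}\left(1+\frac{\eta}{10}\right)^{n-1}.
\end{equation}

\begin{theorem}\label{thm:n}
For all $n\ge2$ and $K\ge1$,
\begin{equation}\label{eq:n1}
\frac{1}{\sqrt2}\,g_K^{\,n-1}\le V(n,n,K)\le\sqrt2\,g_K^{\,n-1},
\end{equation}
and
\begin{equation}\label{eq:n2}
1+\frac{9^{-K}}{6}\le V(n,n,K)\le\frac{\big[1+(\sqrt2-1)\eta\big]^n}{\sqrt2}+\left(1-\frac1{\sqrt2}\right)(1-\eta)^n .
\end{equation}
The lower bound in Eq.~\eqref{eq:n2}, like Eq.~\eqref{eq:all}, is achieved with one qubit and one trit per chain.
\end{theorem}

The proof is in Appendices~\ref{apE} and \ref{apF}. Equation~\eqref{eq:n1} fixes the optimum up to a factor of two and gives $\lim_{n\to\infty}V(n,n,K)^{1/n}=g_K$.

Equation~\eqref{eq:n2} is the relevant one when $n\eta$ is small. Its right side is then $1+(\sqrt2-1)\binom n2\eta^2+O(n^3\eta^3)$. For fixed $n$, recycling the last party therefore reduces the margin from $\Theta(2^{-K})$ to $O(4^{-K})$. That the margin stays positive already follows from Ref.~\cite{SDR}. The parameters given there yield a margin $O(25^{-K})$ for the first pair, which Eq.~\eqref{eq:n2} improves.

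\begin{corollary}\label{cor:log}
Fix $\Lambda>1$. All $K^n$ groups can attain a Mermin value of at least $\Lambda$ if
\[
2^K-1\le\frac{n-1}{11\ln(\sqrt2\Lambda)},\qquad\text{and only if}\qquad 2^K-1\le\frac{(\sqrt2-1)\,n}{\ln\Lambda}.
\]
The largest such $K$ is therefore $\log_2n+O(1)$.
\end{corollary}

Both corollaries are proved in Appendix~\ref{apE}.

\subsection{GHZ AND W STATES WITHOUT MEMORY}

We now return to the model of Ref.~\cite{SL}, in which only a qubit is passed on and all measurements follow the L\"uders rule. Let
\[
|\mathrm{GHZ}_n\rangle=\frac{|0\cdots0\rangle+|1\cdots1\rangle}{\sqrt2},\qquad
|\mathrm W_n\rangle=\frac{|10\cdots0\rangle+\cdots+|0\cdots01\rangle}{\sqrt n}.
\]
The following facts are elementary. A chain can repeat one projective measurement for both inputs, as the second chain of Ref.~\cite{SL} does, and the nonlocality is then supplied by the other parties.

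\begin{proposition}\label{prop}
Let $n\ge3$ and $K\ge1$. In the qubit L\"uders model the following hold.
\begin{enumerate}
\item[(a)] For $m\le n-2$, every group can attain $2^{(n-m-1)/2}$ with $|\mathrm{GHZ}_n\rangle$, and $\sqrt{1+4/n^2}$ with $|\mathrm W_n\rangle$.
\item[(b)] For $m=n-1$, every group can violate the Mermin inequality with either state.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{apG}; part (b) uses the measurements of Brown and Colbeck \cite{BC}. The proposition answers the W-state question of Ref.~\cite{SL} for one and two chains and all $n\ge3$. The values in (a) do not depend on $K$. By Eq.~\eqref{eq:exact}, the GHZ value is the limit of the unrestricted optimum as $K\to\infty$.

\section{CONCLUSIONS AND DISCUSSION}\label{s5}

We have reduced the sequential sharing of Mermin violations among any number of chains to one constant $g_K$, and we have shown that $g_K-1$ is of order $2^{-K}$. The reduction is exact when at least two parties are unrecycled, and it holds up to a constant factor otherwise. All parties can be recycled while every group keeps an exponentially large violation. Each further observer per chain requires doubling the number of parties, up to a fixed overall constant, and no choice of state or instruments avoids this cost.

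Three questions are not settled here. First, we only know that $(2^K-1)(g_K-1)$ lies between $1/10$ and $\sqrt2-1$. Second, for fixed $n$ with all parties recycled, our bounds on the margin are of orders $9^{-K}$ and $4^{-K}$, and the true exponent is open. Third, our strategies for $n$ chains use a classical trit and states other than $|\mathrm{GHZ}_n\rangle$. We do not know whether exponential growth in $n$ is possible for every $K$ when only a qubit is passed on.

\appendix

\section{THREE NORM ESTIMATES}\label{apA}

Let $\nu(S)=\max_{\|\psi\|=1}|\langle\psi|S|\psi\rangle|$ denote the numerical radius. The following facts are standard; part (b) is Uffink's inequality \cite{Uffink}.

\begin{lemma}\label{lem:norm}
Let $A,B$ be pairs and let $S,T$ be square matrices.
\begin{enumerate}
\item[(a)] $\|z(A)\|\le\sqrt2$ and $\nu(z(A))\le1$. If $A$ is jointly measurable, then $\|z(A)\|\le1$.
\item[(b)] $\nu(z(A)\otimes z(B))\le1$.
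\item[(c)] $\nu(S\otimes T)\le\nu(S)\|T\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first two claims follow from $\|A_x\|\le1$. In the jointly measurable case, $z(A)=\sum_{s,t}G_{st}(s+it)/\sqrt2$ has coefficients of modulus one. By the Cauchy-Schwarz inequality, for unit vectors $u,w$,
\[
|\langle w|z(A)|u\rangle|\le\sum_{s,t}\|G_{st}^{1/2}w\|\,\|G_{st}^{1/2}u\|\le1 .
\]

(b) The Hermitian part of $2e^{i\phi}z(A)\otimes z(B)$ is $A_0\otimes B'_0-A_1\otimes B'_1$, where $B_0'=B_0\cos\phi-B_1\sin\phi$ and $B_1'=B_0\sin\phi+B_1\cos\phi$. Its expectation in a unit vector $\psi$ is at most $\|B_0'\psi\|+\|B_1'\psi\|$. This is at most $2$, because $B_0'^{\,2}+B_1'^{\,2}=B_0^2+B_1^2\le2\I$.

(c) By the singular value decomposition, a contraction is the mean of two unitaries. For unitary $T$, the matrix $S\otimes T$ is unitarily equivalent to a direct sum of phase multiples of $S$, so its numerical radius is $\nu(S)$.
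\end{proof}

\section{THE PROOF OF LEMMA \ref{lem:dec}}\label{apB}

Let $s$ be a binary word of length $k-1$, where $1\le k\le K$. Suppose that the first $k-1$ observers receive the inputs $s$ and that their outputs are ignored. Let $B_x(s)$ be the observable, on the system entering the chain, that gives the mean output of observer $k$ on input $x$. Since the inputs are uniform,
\begin{equation}\label{eq:tree}
A^{(k)}_x=2^{1-k}\sum_{|s|=k-1}B_x(s),\qquad\text{so}\qquad\sum_{k=1}^Ky_kA_x^{(k)}=\eta\sum_{|s|<K}B_x(s).
\end{equation}

For a word $p\in\{0,1\}^K$ that contains the letter $x$, let $s_x(p)$ be the part of $p$ before the last occurrence of $x$. The word $p$ is recovered from $s_x(p)$ by appending $x$ and then filling up with the letter $1-x$. Thus $s_x$ is a bijection from the words of length $K$ that contain $x$ onto the words of length less than $K$.

Suppose that $p$ contains both letters. Run the chain with inputs $p$, and keep the outputs of the last observer with input $0$ and the last observer with input $1$. This is a single four-outcome measurement on the incoming system. Later observers do not affect the statistics of earlier ones, so its marginal observables are $B_0(s_0(p))$ and $B_1(s_1(p))$. This pair is therefore jointly measurable.

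Let $J$ be the average of these pairs over the $2^K-2$ nonconstant words; for $K=1$, take any jointly measurable pair. An average of jointly measurable pairs is jointly measurable. The only other word containing $x$ is the constant word $x\cdots x$. Put $R_x=B_x(s_x(x\cdots x))$. The bijection gives
\[
\sum_{|s|<K}B_x(s)=(2^K-2)J_x+R_x,\qquad x=0,1 .
\]
Since $(2^K-2)\eta=1-\eta$, Eq.~\eqref{eq:dec} follows from Eq.~\eqref{eq:tree}.\qed

\section{THE CALCULATION OF THE EFFECTIVE OBSERVABLES}\label{apC}

Consider the strategy (i)--(iii) of Sec.~\ref{s3b} for any operators satisfying Eq.~\eqref{eq:F}. Step (i) is a valid measurement because $F_k+C_{k,+}+C_{k,-}=F_{k-1}$. Step (ii) is valid because $-F_{k-1}\le T_{k-1}\le F_{k-1}$. Define
\begin{equation}\label{eq:PQ}
P_j=2F_j-\I,\qquad Q_j=T_j+\sum_{l=1}^j(C_{l,+}-C_{l,-}).
\end{equation}
Let $L_k$ be the number of zeros at the start of the word $x_1\cdots x_{k-1}$. Its distribution is
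\begin{equation}\label{eq:L}
\Pr(L_k=j)=2^{-j-1}\quad(0\le j\le k-2),\qquad\Pr(L_k=k-1)=2^{1-k}.
\end{equation}

After $j$ inputs $0$ without a click, the Kraus operators multiply to $F_j^{1/2}$. Hence, on the incoming qubit, the effect for a click $t$ at observer $l$ is $C_{l,t}$, provided that the first $l$ inputs are $0$.

If $L_k=j\le k-2$, then observer $j+1$ has input $1$, so data have been stored before observer $k$ acts. The data $(-1,t)$ have the effect $\sum_{l\le j}C_{l,t}$, and the data $(+1,t)$ have the effect $(F_j+tT_j)/2$. Observer $k$ reads them and so measures the pair $(P_j,Q_j)$.

If $L_k=k-1$, then on input $0$ observer $k$ outputs $+1$ exactly when none of the first $k$ observers has a click. This gives the observable $P_k$. On input $1$ the previous calculation applies and gives $Q_{k-1}$. Therefore
\begin{equation}\label{eq:eff}
A_0^{(k)}=\E\,P_{L_k}+2^{1-k}(P_k-P_{k-1}),\qquad A_1^{(k)}=\E\,Q_{L_k}.
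\end{equation}

\section{THE PROOF OF THEOREM \ref{thm:g}}\label{apD}

\emph{Upper bound.} A minimum is at most a weighted average. By Lemmas~\ref{lem:dec} and \ref{lem:norm}(a),
\[
\min_k\mathrm{Re}\,\langle w|z(A^{(k)})|u\rangle\le\|(1-\eta)z(J)+\eta z(R)\|\le1-\eta+\sqrt2\,\eta .
\]

\emph{Lower bound.} We first check that the choice \eqref{eq:choice} is admissible. We have $C_{k,t}\ge0$ because $3^2=(2\sqrt2)^2+1$. Moreover
\[
F_k=(1-3\Gamma_k)\I+2\sqrt2\,\Gamma_k\sigma_1 .
\]
This is positive definite, since $\Gamma_k\le1/6$ and $3+2\sqrt2<6$. Its determinant is $1-6\Gamma_k+\Gamma_k^2$. Thus $F_k\pm T_k$ has positive trace and zero determinant, so it is positive semidefinite.

From $|u\rangle\langle w|=(e^{-i\pi\sigma_3/4}+\sigma_1)/2$ we get $\langle w|u\rangle=1/\sqrt2$, $\langle w|\sigma_1|u\rangle=1$ and $\langle w|\sigma_3|u\rangle=-i/\sqrt2$. Hence, for real $a,b,c$,
\begin{equation}\label{eq:lin}
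\langle w|z(a\I+b\sigma_1,\,c\sigma_3)|u\rangle=\frac{a+\sqrt2\,b+c}{2}.
\end{equation}
Equation~\eqref{eq:PQ} becomes
\[
P_j=(1-6\Gamma_j)\I+4\sqrt2\,\Gamma_j\sigma_1,\qquad Q_j=\left(\Gamma_j+\sqrt{1-6\Gamma_j+\Gamma_j^2}\right)\sigma_3 .
\]
By Eq.~\eqref{eq:lin}, the pair $(P_j,Q_j)$ has the value $1-\ell(\Gamma_j)$, where
\[
\ell(\Gamma)=\frac{1-3\Gamma-\sqrt{1-6\Gamma+\Gamma^2}}{2}=\frac{4\Gamma^2}{1-3\Gamma+\sqrt{1-6\Gamma+\Gamma^2}} .
\]
The extra term in Eq.~\eqref{eq:eff} adds $2^{1-k}(\Gamma_k-\Gamma_{k-1})=\eta/6$. We obtain the real number
\begin{equation}\label{eq:gk}
\langle w|z(A^{(k)})|u\rangle=1+\frac\eta6-\E\,\ell(\Gamma_{L_k}).
\end{equation}

It remains to bound the last term. We have both $\Gamma_j\le2^j\eta/6$ and $\Gamma_j\le2^{j-K}/6$. For $j\le K-1$ the second bound gives $\Gamma_j\le1/12$. The denominator of $\ell(\Gamma_j)$ is then at least $3/4+1/\sqrt2>4/3$, so
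\[
\ell(\Gamma_j)\le3\Gamma_j^2\le\frac{\eta\,4^j}{12\cdot2^K}.
\]
By Eq.~\eqref{eq:L}, $\E\,4^{L_k}\le2^{k-2}+2^{k-1}\le\frac34\,2^K$. Hence $\E\,\ell(\Gamma_{L_k})\le\eta/16$, and Eq.~\eqref{eq:gk} is at least $1+5\eta/48>1+\eta/10$.\qed

\section{THE PROOFS OF THEOREMS \ref{thm:m} AND \ref{thm:n} AND OF THEIR COROLLARIES}\label{apE}

Here we prove everything except the lower bound in Eq.~\eqref{eq:n2}. We write $r=n-m$.

We use direct sums of chains. Given two chains, the first observer measures which summand the system lies in and passes this label on. All observers then follow the corresponding chain. The effective pairs are the direct sums of the original ones. Take the vectors $\sqrt p\,u_1\oplus\sqrt{1-p}\,u_2$ and $\sqrt p\,w_1\oplus\sqrt{1-p}\,w_2$. The numbers $\langle w|z(A^{(k)})|u\rangle$ are then the mixtures, with weights $p$ and $1-p$, of those of the two chains.

\emph{Lower bounds in terms of $g_K$.} Let $0<\epsilon<1$, and take a chain and vectors for which the minimum in Eq.~\eqref{eq:g} exceeds $g_K-\epsilon$. Conjugate all Kraus operators and both vectors in fixed bases, and flip every output on input $1$. This replaces each $\langle w|z(A^{(k)})|u\rangle$ by its complex conjugate. The direct sum of the two chains with $p=1/2$ makes all these numbers real and larger than $g_K-\epsilon$.

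Equation~\eqref{eq:value} holds for vectors of any dimension, and now gives $V(n,m,K)\ge2^{(r-1)/2}g_K^m$ for $r\ge1$. The construction leading to Eq.~\eqref{eq:all} gives $V(n,n,K)\ge g_K^{n-1}/\sqrt2$.

\emph{Upper bounds in terms of $g_K$.} Let $\mathcal S\subset\mathbb R^K$ be the set of all vectors $\big(\mathrm{Re}\,\langle w|z(A^{(k)})|u\rangle\big)_{k=1}^K$. It is convex by the direct sum construction. By Eq.~\eqref{eq:g}, it is disjoint from the open convex set $\{v:v_k>g_K\text{ for all }k\}$. A separating hyperplane has a nonzero normal with nonnegative entries. Normalizing it gives a probability vector $q$ with $\sum_kq_kv_k\le g_K$ for all $v\in\mathcal S$. Since $u$ and $w$ are arbitrary, this says that
\begin{equation}\label{eq:q}
\Big\|z\Big(\sum_kq_kA^{(k)}\Big)\Big\|\le g_K\qquad\text{for every chain.}
\end{equation}

Take any strategy and average $\mathbf I_n^{(\mathbf k)}$ with the weights $q_{k_1}\cdots q_{k_m}$. The minimum over groups is at most this average. By linearity, the average is Eq.~\eqref{eq:prod} with each chain replaced by its averaged pair.

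If $r\ge2$, apply Lemma~\ref{lem:norm}(b) to two unrecycled parties. Apply Lemma~\ref{lem:norm}(c) to all other parties, whose norms are at most $\sqrt2$ or $g_K$. The average is at most
\[
\sqrt2\cdot2^{(r-2)/2}g_K^m=2^{(r-1)/2}g_K^m ,
\]
which proves Eq.~\eqref{eq:exact}. If $r\le1$, use $\nu(z)\le1$ for one party and Eq.~\eqref{eq:q} for the other $n-1$ parties, all of them recycled. This gives the bound $\sqrt2\,g_K^{n-1}$ in Eqs.~\eqref{eq:nm1} and \eqref{eq:n1}.

\emph{Upper bounds in terms of $\eta$.} Now average with the weights $y_{k_1}\cdots y_{k_m}$ and expand each chain by Lemma~\ref{lem:dec}. The result is a mixture of Mermin values in which each chain independently carries $R$ with probability $\eta$, and $J$ otherwise. Let $N$ be the number of parties that are unrecycled or carry $R$. Then $N-r$ is binomial with parameters $m$ and $\eta$.

If $N\le1$, the correlations are local, since the outcomes of the joint measurements serve as a hidden variable. The Mermin value is then at most $1$. If $N\ge2$, Lemma~\ref{lem:norm} bounds it by $\sqrt2\cdot2^{(N-2)/2}=2^{(N-1)/2}$. Consequently
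\begin{align*}
V(n,m,K)&\le\E\,2^{(N-1)/2}+\left(1-2^{-1/2}\right)\Pr(N=0)\\
&=2^{(r-1)/2}\big[1+(\sqrt2-1)\eta\big]^m+\left(1-2^{-1/2}\right)\Pr(N=0).
\end{align*}
We have $\Pr(N=0)=0$ for $r=1$, and $\Pr(N=0)=(1-\eta)^n$ for $r=0$. This gives the remaining upper bounds in Eqs.~\eqref{eq:nm1} and \eqref{eq:n2}.

\emph{Corollary \ref{cor:svet}.} The upper bound for $r\ge2$ did not use the phase in Eq.~\eqref{eq:prod}. In the lower bound, any phase can be absorbed into the state \eqref{eq:state}. So the optimum for Eq.~\eqref{eq:svet} is
\[
2^{(3-n)/2}\,2^{(r-2)/2}g_K^m=2^{(1-m)/2}g_K^m .
\]
For $m=1$ this is $g_K>1$. For $m=K=2$ it is at most $(2+\sqrt2)^2/(9\sqrt2)<0.92$, by Theorem~\ref{thm:g}.

\emph{Corollary \ref{cor:log}.} Since $\eta\le1$, we have $\ln(1+\eta/10)\ge\eta/11$. The sufficient condition then follows from Eq.~\eqref{eq:all}. The right side of Eq.~\eqref{eq:n2} is at most $[1+(\sqrt2-1)\eta]^n\le e^{(\sqrt2-1)n\eta}$, which gives the necessary condition.\qed

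\section{THE PROOF OF THE LOWER BOUND IN EQ.~(\ref{eq:n2})}\label{apF}

Let all observers of parties $3,\dots,n$ output $+1$, so that $M_n=M_2$ by Eq.~\eqref{eq:rec}. Following Ref.~\cite{SDR}, we give the first two parties a state that exhibits Hardy's paradox \cite{Hardy},
\[
|\psi\rangle=\frac{|00\rangle+|01\rangle+|10\rangle}{\sqrt3}.
\]
It satisfies
\begin{equation}\label{eq:hardy}
\langle{-}\,0|\psi\rangle=\langle0\,{-}|\psi\rangle=\langle11|\psi\rangle=0,\qquad
|\langle{-}\,1|\psi\rangle|^2=|\langle1\,{-}|\psi\rangle|^2=\tfrac16,\qquad
|\langle{-}\,{-}|\psi\rangle|^2=\tfrac1{12}.
\end{equation}

Both chains use the strategy (i)--(iii) with new parameters. Put $\tau=3^{-K}$ and $\varphi(\Gamma)=\Gamma+2\Gamma^2/(2-\Gamma)$, and define
\begin{equation}\label{eq:Gam}
\Gamma_0=0,\qquad\Gamma_{k+1}=2\Gamma_k+\varphi(\Gamma_k)+\tau .
\end{equation}
We claim that $\Gamma_k\le3/5$ for $k\le K$. Let $p_k=\Gamma_k+\tau/2$. As long as $\Gamma_k\le1$, the sequence increases and $p_{k+1}\le3p_k+2p_k^2$. Hence $1/p_{k+1}\ge1/(3p_k)-2/9$, that is,
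\[
\frac1{p_{k+1}}+\frac13\ge\frac13\left(\frac1{p_k}+\frac13\right).
\]
By induction, $1/p_k+1/3\ge2\cdot3^{K-k}\ge2$ for $k\le K$, which proves the claim.

Now take
\[
C_{k,+}=(\Gamma_k-\Gamma_{k-1})|-\rangle\langle-|,\qquad C_{k,-}=0,\qquad
T_k=F_k-2\left(1-\frac{\Gamma_k}{2-\Gamma_k}\right)|1\rangle\langle1| .
\]
Then $F_k=\I-\Gamma_k|-\rangle\langle-|>0$. The coefficient in parentheses equals $1/\langle1|F_k^{-1}|1\rangle$, so $-F_k\le T_k\le F_k$. Equation~\eqref{eq:eff} gives
\[
A_0^{(k)}=\I-2\alpha_k|-\rangle\langle-|,\qquad A_1^{(k)}=\I-2(1-\beta_k)|1\rangle\langle1|,
\]
where
\[
\alpha_k=\E\,\Gamma_{L_k}+2^{1-k}(\Gamma_k-\Gamma_{k-1}),\qquad\beta_k=\E\,\frac{\Gamma_{L_k}}{2-\Gamma_{L_k}}\ge0 .
\]

Since $\varphi(\Gamma)=4\Gamma/(2-\Gamma)-\Gamma$, we have
\[
d_k:=\alpha_k-4\beta_k=2^{1-k}(\Gamma_k-\Gamma_{k-1})-\E\,\varphi(\Gamma_{L_k}),\qquad d_1=\tau .
\]
The variables $L_{k+1}$ and $L_k$ differ only when the first $k$ inputs are $0$, and then they equal $k$ and $k-1$. Thus
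\[
2^k(d_{k+1}-d_k)=(\Gamma_{k+1}-\Gamma_k)-2(\Gamma_k-\Gamma_{k-1})-\varphi(\Gamma_k)+\varphi(\Gamma_{k-1})=0
\]
by Eq.~\eqref{eq:Gam}. So $\alpha_k-4\beta_k=\tau$ and $\alpha_k\ge\tau$ for all $k$.

Write the two pairs as $(\I-2a_0,\I-2a_1)$ and $(\I-2b_0,\I-2b_1)$. Expanding Eq.~\eqref{eq:rec} gives
\[
M_2=\I+2\left[a_0\otimes b_0-a_0\otimes(\I-b_1)-(\I-a_1)\otimes b_0-a_1\otimes b_1\right].
\]
For observers $k$ and $l$ of the two chains, Eq.~\eqref{eq:hardy} yields
\[
\langle M_2\rangle=1+\frac{\alpha_k\alpha_l-2\alpha_k\beta_l-2\beta_k\alpha_l}{6}
=1+\frac{\alpha_kd_l+\alpha_ld_k}{12}\ge1+\frac{\tau^2}{6}=1+\frac{9^{-K}}6 .
\]
This completes the proof of Theorem~\ref{thm:n}.\qed

\section{THE PROOF OF PROPOSITION \ref{prop}}\label{apG}

If all observers of a chain measure the same Pauli operator $D$ on both inputs, each has the effective pair $(D,D)$.

For the GHZ value in (a), let every chain repeat $\sigma_1$, so that $z=e^{i\pi/4}\sigma_1$. Let the $r=n-m$ other parties measure $(\sigma_1,-\sigma_2)$. Then $|\langle z_1\otimes\cdots\otimes z_n\rangle|=2^{r/2-1}$. Rotating the two observables of one unrecycled party about the third axis multiplies its $z$ by an arbitrary phase. For a suitable angle, Eq.~\eqref{eq:prod} gives $2^{(r-1)/2}$.

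For the other claims, set $(D,\sigma,\kappa)=(\sigma_1,\sigma_2,1)$ for the GHZ state and $(D,\sigma,\kappa)=(\sigma_3,\sigma_3,2/n)$ for the W state. In both cases
\[
\langle\sigma\otimes\sigma\otimes D^{\otimes(n-2)}\rangle=-1,\qquad\langle\sigma_1\otimes\sigma_1\otimes D^{\otimes(n-2)}\rangle=\kappa .
\]
Let parties $3,\dots,n$ repeat $D$, so that $M_n=M_2\otimes D^{\otimes(n-2)}$. Party $1$ is unrecycled and measures
\[
A_x=-\sigma\cos\theta+(-1)^x\sigma_1\sin\theta .
\]
If party $2$ is also unrecycled and measures $(\sigma,\sigma_1)$, the Mermin value is $\cos\theta+\kappa\sin\theta$. Its maximum $\sqrt{1+\kappa^2}$ gives the W value in (a).

For (b), let observer $k$ of party $2$ measure $(\sigma,\gamma_k\sigma_1)$ with the L\"uders rule, as in Ref.~\cite{BC}. Averaged over inputs and outputs, this multiplies $\sigma$ by $(1+\sqrt{1-\gamma_k^2})/2$ and $\sigma_1$ by $1/2$. Every group containing this observer therefore has the value
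\[
\cos\theta\prod_{j<k}\frac{1+\sqrt{1-\gamma_j^2}}{2}+2^{1-k}\kappa\gamma_k\sin\theta .
\]
With $\gamma_k=c_k\theta$ for fixed $c_k>0$, this equals
\[
1+\theta^2\Big(2^{1-k}\kappa c_k-\frac12-\frac14\sum_{j<k}c_j^2\Big)+O(\theta^4).
\]
Choose $c_1,\dots,c_K$ in turn so that each bracket is positive. For small enough $\theta>0$, all $\gamma_k$ lie in $(0,1)$ and all $K$ values exceed $1$.\qed

\end{document}
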